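\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\der}{\stackrel{*}{\Rightarrow}}
\newcommand{\bal}[1]{\stackrel{#1}{\rightsquigarrow}}

\begin{document}

\title{A short proof of the non-erasing Chomsky-Sch\"utzenberger theorem
with grammar-independent alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chomsky-Sch\"utzenberger theorem (CST) represents a context-free language
over $\Sigma$ as a homomorphic image of the intersection of a Dyck language and
a regular language. Crespi Reghizzi and San Pietro showed that the homomorphism
can be letter-to-letter while the Dyck alphabet depends on $\Sigma$ alone. Their
proof passes through several grammar normal forms and an earlier non-erasing
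CST, and needs $O(|\Sigma|^{46})$ brackets. We give a direct proof, which
assumes only Chomsky normal form. It consists of one lemma on derivation trees
and one finite automaton with three kinds of transitions, and it uses
$2|\Sigma|^4$ pairs of brackets. With $18|\Sigma|^4$ pairs, the regular language
can be taken strictly locally testable, of width logarithmic in the grammar
size. At least $|\Sigma|(|\Sigma|-1)$ pairs are necessary.
\end{abstract}

\section{Introduction}

A homomorphic characterization describes the languages of a family as images of
simpler languages. For regular languages, Medvedev's theorem~\cite{Med} uses
letter-to-letter images of local languages. For context-free (\emph{CF})
languages, the theorem of Chomsky and Sch\"utzenberger~\cite{CS} (\emph{CST})
uses images $h(D\cap R)$, where $D$ is a Dyck language and $R$ is regular.

In the original CST the brackets record grammar rules, so their number grows
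with the grammar, and $h$ erases some of them. Stanley~\cite{Sta} fixed the set
of brackets by spelling out the rules in a code, which $h$ then erases. Berstel
and Boasson~\cite{BB} and Okhotin~\cite{Okh} avoided erasure by means of Double
Greibach Normal Form (\emph{DGNF}), but with brackets that depend on the
grammar. Crespi Reghizzi and San Pietro obtained both properties together, first
with an unspecified polynomial bound~\cite{CSP16} and then with an explicit
one~\cite{CSP}. We know of no other proof of their theorem. The table compares
these versions.

\begin{center}
\begin{tabular}{|l||c|c|}\hline
\emph{Version} & \emph{Erasing} & \emph{Number of brackets}\\\hline\hline
Chomsky and Sch\"utzenberger~\cite{CS} & yes & depends on the grammar\\
Stanley~\cite{Sta} & yes & $O(|\Sigma|)$\\
Berstel and Boasson~\cite{BB}, Okhotin~\cite{Okh} & no & depends on the grammar\\
Crespi Reghizzi and San Pietro~\cite{CSP} & no & $O(|\Sigma|^{46})$\\
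This paper & no & $O(|\Sigma|^{4})$\\\hline
\end{tabular}
\end{center}

The proof in~\cite{CSP} converts the grammar to a quotiented Chomsky form, in
which terminals come in blocks of length $m$, and then to a DGNF over the
blocks. It bounds the number of rules at each stage, applies Okhotin's theorem,
and recodes each resulting bracket as a word of $m$ brackets. Separate arguments
handle the last incomplete block and the words of odd length.

Here we keep only the coding, and we construct no grammar. We cut a derivation
tree after $m$ letters and observe that the rest of the word falls into two
pieces, which belong to languages $Y$ and $Z$ of a small family. A finite
automaton writes the name of $Z$ on the first $m$ letters, proceeds with $Y$,
and reads the name back on the last $m$ letters of the first piece. If either
piece is too short, the automaton simply remembers what is needed. Its states
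are languages and its transitions are defined by inclusions, so soundness is a
one-line invariant. There are no rules to count, and no factor has to be aligned
with a multiple of $m$.

Several ingredients are borrowed. Brackets that carry two terminal letters and
one digit, and codes of logarithmic length written in these digits, come
from~\cite{CSP}. The languages in Lm.~\ref{lm:split} extend the left-corner
languages $\{w\mid A\der Bw\}$ that underlie Rosenkrantz's construction of
Greibach normal form~\cite{Ros}; see~\cite{Yos} for normal forms with long
terminal prefixes. Describing a CF language by a finite family whose left
quotients are unions of products of members is the viewpoint of
Wechler~\cite{Wec}, developed in~\cite{BB}. Our automaton adapts the usual
pushdown simulation of a grammar with rules $X\to aYZ$. What we add is a family
in which a quotient by $m$ letters still needs only two factors, with a bound on
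its size that allows it to be coded directly.

Paper organization: Sect.~\ref{s:prel} fixes the notation and recalls the
statement of~\cite{CSP}. Sect.~\ref{s:main} contains the entire proof of the
main theorem, followed by an example. Sect.~\ref{s:ref} derives the supplements
on neutral symbols and local testability, and gives a lower bound on the number
of brackets. The conclusion points to the remaining gap.

\section{Preliminaries}\label{s:prel}

We refer to~\cite{Har} for the basic notions. Throughout, $\Sigma$ is a nonempty
finite alphabet and $\sigma=|\Sigma|$. The empty word is $\varepsilon$, and
$\Sigma^{\le m}$ is the set of words of length at most $m$; thus
$|\Sigma^{\le m}|\le(m+1)\sigma^m$. A homomorphism is \emph{letter-to-letter} if
the image of each letter is a letter.

A grammar is in \emph{Chomsky normal form} (CNF) if its rules have the form
$A\to BC$ or $A\to a$, with $A,B,C$ nonterminals and $a\in\Sigma$. For every CF
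language $L$, some CNF grammar generates $L\setminus\{\varepsilon\}$. We call it
a CNF grammar \emph{for} $L$, and denote by $p$ its number of nonterminals,
assuming $p\ge2$.

A transition of a nondeterministic finite automaton (NFA) may be labeled by a
word. Such an automaton still accepts a regular language, since each transition
can be subdivided.

A language is \emph{strictly locally testable} (SLT) \emph{of width} $k$ if
there are sets $I,I',F$ such that a word of length at least $k$ belongs to the
language exactly when its prefix of length $k-1$ is in $I$, its suffix of length
$k-1$ is in $I'$, and all its factors of length $k$ are in $F$. Membership of
shorter words is arbitrary.

\subsection{The known statement}

As in~\cite{Okh,CSP}, the alphabet $\Omega_{q,l}$ consists of $q$ pairs of
brackets and $l$ \emph{neutral} symbols. The Dyck language $D_{q,l}$ is the set
of words that are well bracketed once the neutral symbols are deleted.

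Th.~4 of~\cite{CSP} states that, for every $\Sigma$, there are a number $q$
polynomial in $\sigma$ and a letter-to-letter homomorphism
$\rho:\Omega_{q,\sigma}\to\Sigma$ such that every CF language over $\Sigma$
equals $\rho(D_{q,\sigma}\cap T)$ for some regular language $T$. The same paper
shows that $q\in O(\sigma^{46})$, that languages of even-length words need no
neutral symbols, and that $T$ can be made SLT of width $O(\log p)$. We prove all
of this below, using none of the results of~\cite{CSP}.

\section{The homomorphic characterization}\label{s:main}

We first prove the lemma on derivation trees, then the theorem, and then show a
computation of the automaton.

\subsection{Splitting a language after $m$ letters}

\begin{lemma}\label{lm:split}
Let $L\subseteq\Sigma^+$ be generated by a CNF grammar with $p$ nonterminals,
and let $m\ge1$. There is a family $\F$ of at most
$(p+2)^2(m+1)^2\sigma^{2m}$ languages over $\Sigma$ with the following
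properties.
\begin{enumerate}
\item $\F$ contains $L$ and all singletons $\{v\}$ with $v\in\Sigma^{\le m}$.
\item If $x\in X\in\F$ and $|x|\ge2m$, then there are $Y,Z\in\F$ and a
factorization $x=syz$ such that
\[
|s|=m,\qquad y\in Y,\qquad z\in Z,\qquad sYZ\subseteq X .
\]
Moreover, $Yv\in\F$ for every $v\in\Sigma^{\le m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the axiom. Add two nonterminals $S_0,\Box$ and the single rule
$S_0\to\Box S$; there is no rule for $\Box$. Let $\F$ consist of the languages
\[
\langle A,u,B,v\rangle=\{\,wv\mid w\in\Sigma^*,\ A\der uBw\,\},
\]
where $A,B$ are nonterminals and $u,v\in\Sigma^{\le m}$. The bound on $|\F|$ is
clear. Item~1 holds because $L=\langle S_0,\varepsilon,\Box,\varepsilon\rangle$
and $\{v\}=\langle\Box,\varepsilon,\Box,v\rangle$.

For item~2, let $X=\langle A,u,B,v\rangle$ and $x=wv$, and fix a tree for the
derivation $A\der uBw$. Since $|x|\ge2m$, we have $|w|\ge m$. Let $a$ be the
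$m$-th letter of $w$, and let $E$ label its parent, so that $E\to a$ is a rule.
Consider the lowest common ancestor of this parent and the leaf $B$. Let $H$ be
its label and $C$ the label of its right child. The leaf $B$ is in its left
subtree and $a$ is in its right subtree. Cutting the tree at the nodes $H$, $C$
and $E$ therefore gives
\[
A\der u_1Hw_2,\qquad H\der u_2Bw_1C,\qquad C\der u_3Ey,
\]
where $u=u_1u_2$ and $w=w_1u_3a\,y\,w_2$. Put
\[
s=w_1u_3a,\qquad z=w_2v,\qquad
Y=\langle C,u_3,E,\varepsilon\rangle,\qquad Z=\langle A,u_1,H,v\rangle .
\]
Then $|s|=m$, and both $u_1$ and $u_3$ have length at most $m$, so $Y,Z\in\F$.
Clearly $x=syz$, $y\in Y$ and $z\in Z$. To see that $sYZ\subseteq X$, take any
$y',w'\in\Sigma^*$ with $C\der u_3Ey'$ and $A\der u_1Hw'$. Then
\[
A\der u_1Hw'\der uBw_1Cw'\der uBw_1u_3Ey'w'\Rightarrow uB\,sy'w',
\]
so $sy'w'v\in X$. Finally, $Yv'=\langle C,u_3,E,v'\rangle\in\F$ for every
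$v'\in\Sigma^{\le m}$.
\end{proof}

\subsection{Main result and proof}

\begin{theorem}\label{th:main}
Let $q=2\sigma^4$. There is a letter-to-letter homomorphism
$\rho:\Omega_{q,\sigma}\to\Sigma$ such that every CF language
$L\subseteq\Sigma^*$ satisfies $L=\rho(D_{q,\sigma}\cap T)$ for some regular
language $T$.
\end{theorem}

\paragraph{The Dyck alphabet and the homomorphism}
Let $J$ be a set of $2\sigma^2$ \emph{digits}. The alphabet
$\Omega=\Omega_{q,\sigma}$ has a pair of brackets $[_{a,b,d}$ and $]_{a,b,d}$
for each $(a,b,d)\in\Sigma\times\Sigma\times J$. Its neutral symbols are the
letters of $\Sigma$. Write $D$ for its Dyck language, and define
\[
\rho\big(\,[_{a,b,d}\,\big)=a,\qquad
\rho\big(\,]_{a,b,d}\,\big)=b,\qquad \rho(a)=a .
\]
None of this depends on $L$.

\paragraph{Encoding of languages}
We may assume $\varepsilon\notin L$, since $\varepsilon$ can be added to $T$
afterwards. Take a CNF grammar for $L$, and the least $m\ge1$ with
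$(p+2)^2(m+1)^2\le2^m$. The family $\F$ of Lm.~\ref{lm:split} then has at most
$|J|^m$ members, so we can give each $Z\in\F$ its own code
$d_1\dots d_m\in J^m$.

A word of $m$ open brackets \emph{opens} $Z$ if its digits are $d_1,\dots,d_m$.
A word of $m$ closed brackets \emph{closes} $Z$ if its digits are
$d_m,\dots,d_1$. The code places no constraint on the images under $\rho$.
Indeed, for any two words $a_1\dots a_m$ and $b_m\dots b_1$ over $\Sigma$, the
words
\begin{equation}\label{eq:match}
\alpha=[_{a_1,b_1,d_1}\ \dots\ [_{a_m,b_m,d_m}
\qquad\text{and}\qquad
\beta=\ ]_{a_m,b_m,d_m}\ \dots\ ]_{a_1,b_1,d_1}
\end{equation}
open and close $Z$, have these two words as images, and satisfy
$\alpha D\beta\subseteq D$.

\paragraph{The regular language}
Let $T$ be accepted by the following NFA. Its set of states is $\F$, the initial
state is $L$, and the final state is $\{\varepsilon\}$. For all $X,Y,Z\in\F$ it
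has the transitions
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\text{\emph{skip}:} & X\xrightarrow{\ w\ }Y &
  \text{if } w\in\Sigma^{\le2m}\text{ and } wY\subseteq X;\\
\text{\emph{push}:} & X\xrightarrow{\ \alpha\ }Y &
  \text{if }\alpha\text{ opens }Z\text{ and }\rho(\alpha)YZ\subseteq X;\\
\text{\emph{pop}:} & X\xrightarrow{\ \beta\ }Z &
  \text{if }\beta\text{ closes }Z\text{ and }\rho(\beta)\in X.
\end{array}
\]
There are finitely many transitions, so $T$ is regular. The next two claims
prove Th.~\ref{th:main}.

\begin{claim}
$\rho(D\cap T)\subseteq L$.
\end{claim}

\begin{proof}
Follow an accepting path whose label is in $D$. All push and pop labels consist
of exactly $m$ brackets, so each pop label is matched, as a whole, with the
latest push label still unmatched. Matching brackets have equal digits, so the
pop closes the language which that push opened.

Suppose that, after some transitions, the path has read $\gamma$ and is in state
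$X$, and that the unmatched pushes have opened $Z_1,\dots,Z_r$, the latest
first. Then
\[
\rho(\gamma)\,X\,Z_1\cdots Z_r\subseteq L .
\]
This holds at the start. A skip replaces the factor $X$ by its subset $wY$, and
a push replaces it by its subset $\rho(\alpha)YZ$. A pop replaces it by its
subset $\{\rho(\beta)\}$ and makes $Z_1$ the new state. So every transition
preserves the inclusion. At the end $X=\{\varepsilon\}$ and $r=0$, which gives
$\rho(\gamma)\in L$.
\end{proof}

\begin{claim}
$L\subseteq\rho(D\cap T)$.
\end{claim}

\begin{proof}
Write $X\bal{x}Y$ if some path from $X$ to $Y$ has a label $\gamma\in D$ with
$\rho(\gamma)=x$. Such paths can be concatenated, and every skip is one. We show
by induction on $|x|$ that
\begin{equation}\label{eq:ind}
xt\in X\in\F\ \text{ and }\ |t|=m\qquad\text{imply}\qquad X\bal{x}\{t\}.
\end{equation}
If $|x|\le2m$, a single skip suffices. Otherwise, apply Lm.~\ref{lm:split} to
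obtain $xt=syz$ with $|s|=m$, $y\in Y$, $z\in Z$ and $sYZ\subseteq X$. Note that
$|yz|>2m$.
\begin{itemize}
\item If $|y|<m$, then $z=z't$ for some $z'$. A skip and the induction
hypothesis give $X\xrightarrow{\,sy\,}Z\bal{z'}\{t\}$.
\item If $|z|<m$, then $Yz\in\F$, and this language contains $yz=x't$, where
$x=sx'$. A skip and the induction hypothesis give
$X\xrightarrow{\,s\,}Yz\bal{x'}\{t\}$.
\item Otherwise, write $y=y't'$ with $|t'|=m$, and $z=z't$. Take $\alpha,\beta$
as in Eq.~\eqref{eq:match}, opening and closing $Z$, with $\rho(\alpha)=s$ and
$\rho(\beta)=t'$. The induction hypothesis, used twice, gives the path
\[
X\xrightarrow{\ \alpha\ }Y\bal{y'}\{t'\}\xrightarrow{\ \beta\ }Z\bal{z'}\{t\}.
\]
Its label lies in $\alpha D\beta D\subseteq D$ and has image $sy't'z'=x$.
\end{itemize}
This proves~\eqref{eq:ind}. A word of $L$ shorter than $m$ is accepted by one
skip. Any other word of $L$ has the form $xt$ with $|t|=m$, and then
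$L\bal{x}\{t\}\xrightarrow{\,t\,}\{\varepsilon\}$.
\end{proof}

\subsection{An example}

Let $L=\{a^{2n}b^n\mid n\ge1\}$. For illustration we take $m=2$, choose the
states by hand, and give $Z=\{bb\}$ the code $01$. After reading $aa$, the
automaton owes a single $b$, which is too short to be worth a code. It keeps
this letter in its state by skipping to $Lb$. After another $aa$ it owes $bb$,
and it can push, because $aaLZ\subseteq Lb$. The word $a^{10}b^5$ is the image
of the label of the path
\[
L\xrightarrow{aa}Lb\xrightarrow{\alpha_1}L\xrightarrow{aa}Lb
\xrightarrow{\alpha_2}L\xrightarrow{a}\{ab\}\xrightarrow{\beta_2}Z
\xrightarrow{\beta_1}Z\xrightarrow{bb}\{\varepsilon\},
\]
where
\[
\begin{array}{ll}
\alpha_1=[_{a,b,0}\ [_{a,b,1}\,, \qquad& \beta_1=\ ]_{a,b,1}\ ]_{a,b,0}\,,\\[2pt]
\alpha_2=[_{a,b,0}\ [_{a,a,1}\,, & \beta_2=\ ]_{a,a,1}\ ]_{a,b,0}\,.
\end{array}
\]

\section{Neutral symbols, local testability and size of the Dyck alphabet}
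\label{s:ref}

Th.~\ref{th:main} is now proved. The supplements of~\cite{CSP} follow from it by
two recodings. In the estimates involving $p$, the alphabet $\Sigma$ is fixed
and the constants may depend on it.

The automaton of Sect.~\ref{s:main} has $2^{O(m)}$ states and transitions, its
labels have length at most $2m$, and $m\in O(\log p)$. After subdividing the
transitions, its size is therefore polynomial in $p$. We also use the standard
fact that CF languages are closed under inverse homomorphism and right quotient
by a letter~\cite{Har}. For a fixed homomorphism and letter, the usual
constructions, followed by conversion to CNF, increase the size of a grammar
polynomially.

\begin{proposition}\label{pr:neutral}
In Th.~\ref{th:main}, $T$ can be chosen so that each of its words consists of an
even number of brackets, followed by at most one neutral symbol, and so that $T$
has an NFA of size polynomial in $p$. If $L\subseteq(\Sigma^2)^*$, no neutral
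symbol is needed.
\end{proposition}

\begin{proof}
Regard $\Delta=\Sigma^2$ as an alphabet. For $e\in\Sigma\cup\{\varepsilon\}$,
the language $L_e=\{x\in\Delta^*\mid xe\in L\}$ has a CNF grammar of size
polynomial in $p$. Th.~\ref{th:main}, applied over $\Delta$, gives
$L_e=\rho_\Delta(D_\Delta\cap T_e)$. It needs $2\sigma^4\le|J|^2$ digits, which
we take from $J^2$. Fix $d_0\in J$, and define a homomorphism $\varphi$ into
$\Omega^*$ by
\begin{align*}
[_{aa',bb',dd'}\ &\mapsto\ [_{a,b',d}\ [_{a',b,d'}\,,\\
]_{aa',bb',dd'}\ &\mapsto\ ]_{a',b,d'}\ ]_{a,b',d}\,,\\
aa'\ &\mapsto\ [_{a,a',d_0}\ ]_{a,a',d_0}\,.
\end{align*}
Then $\rho(\varphi(\gamma))$ is the word $\rho_\Delta(\gamma)$ read over
$\Sigma$. Moreover, $\varphi(\gamma)\in D$ if and only if $\gamma\in D_\Delta$.
Indeed, the images of neutral symbols cancel. The other brackets come in groups
of two, and two groups match exactly when the brackets they replace do. Hence
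$T=\bigcup_e\varphi(T_e)\,e$ has the required properties. If
$L\subseteq(\Sigma^2)^*$, the term $e=\varepsilon$ suffices.
\end{proof}

To make $T$ locally testable, we write the states of its automaton along the
word. This is the idea behind the extension of Medvedev's theorem
in~\cite{CSP12}.

\begin{theorem}\label{th:slt}
Th.~\ref{th:main} holds with $q=18\sigma^4$ and with $T$ strictly locally
testable of width $O(\log p)$. If $L\subseteq(\Sigma^2)^*$, no neutral symbol is
needed.
\end{theorem}

\begin{proof}
Replace each pair of brackets of $\Omega$ by nine copies, indexed by
$(i,j)\in\{0,1,\#\}^2$. The open bracket of copy $(i,j)$ has the \emph{tag} $i$,
the closed one has the tag $j$, and neutral symbols have the tag $0$. Let $D'$
be the new Dyck language, and let $\theta$ be the letter-to-letter homomorphism
that forgets the indices. Then $\theta(D')\subseteq D$, and every word of $D$
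has a preimage in $D'$ with any prescribed tags on its brackets.

Take $T$ from Prop.~\ref{pr:neutral}, and an NFA for it that reads one symbol
per transition. For a suitable $k\in O(\log p)$, its states can be given
distinct names in $\#\{0,1\}^{k-1}$. A \emph{$g$-block} is a word of length $k$
whose tags spell the name of the state $g$. Let $T'$ consist of the words of
$\theta^{-1}(T)$ of length at most $k$, and of the words
$\gamma_1\dots\gamma_r\delta$, with $r\ge1$, for which there are states
$g_1,\dots,g_r$ such that:
\begin{itemize}
\item each $\gamma_i$ is a $g_i$-block, and $g_1$ is initial;
\item $\theta(\gamma_i)$ leads from $g_i$ to $g_{i+1}$, for $i<r$;
\item $1\le|\delta|\le k$, all tags of $\delta$ are $0$, and
$\theta(\gamma_r\delta)$ leads from $g_r$ to a final state.
\end{itemize}
Clearly $\theta(T')\subseteq T$. Conversely, a word of $D\cap T$ can be tagged
according to an accepting path, since its only possible neutral symbol is the
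last one and falls in $\delta$. Thus $\theta(D'\cap T')=D\cap T$, and
$L=\rho(\theta(D'\cap T'))$. The homomorphism $\rho\circ\theta$ does not depend
on $L$, and $T'$ has no neutral symbols if $T$ has none.

It remains to check that $T'$ is SLT of width $2k+1$. We claim that a word
longer than $2k$ is in $T'$ exactly when it passes three tests:
\begin{enumerate}
\item[(a)] it begins with a $g$-block for an initial state $g$;
\item[(b)] every factor of length $2k+1$ whose first tag is $\#$ begins with a
$g$-block $\gamma$ followed by a $g'$-block, for some $g,g'$ such that
$\theta(\gamma)$ leads from $g$ to $g'$;
\item[(c)] it has a suffix $\gamma\delta$, where $\gamma$ is a $g$-block,
$1\le|\delta|\le k$, all tags of $\delta$ are $0$, and $\theta(\gamma\delta)$
leads from $g$ to a final state.
\end{enumerate}
The words of $T'$ pass, because $\#$ occurs only at the start of a block.
Conversely, (a) and (b) factor a word as $\gamma_1\dots\gamma_r\delta'$, with
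$1\le|\delta'|\le k$ and with blocks satisfying the first two conditions above.
The block in (c) starts at the last $\#$ of the word, and at least $k$ symbols
follow that $\#$. It cannot start inside $\delta'$, so it is $\gamma_r$. This
gives the third condition.
\end{proof}

Finally, the exponent cannot be reduced below two.

\begin{proposition}\label{pr:lower}
Let $L=\{a^nb^n\mid a,b\in\Sigma,\ a\ne b,\ n\ge1\}$. If
$L=\rho(D_{q,l}\cap T)$, with $\rho$ letter-to-letter and $T$ regular, then
$q\ge\sigma(\sigma-1)$.
\end{proposition}

\begin{proof}
Otherwise there are $a\ne b$ such that no pair of brackets has its open bracket
mapped to $a$ and its closed bracket mapped to $b$. For each $n\ge1$, choose
$\gamma_n\delta_n\in D_{q,l}\cap T$ with $\rho(\gamma_n)=a^n$ and
$\rho(\delta_n)=b^n$. No bracket of $\gamma_n$ is matched in $\delta_n$, so both
words are in $D_{q,l}$. For some $n\ne n'$, a deterministic automaton for $T$
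reaches the same state on $\gamma_n$ and on $\gamma_{n'}$. Then
$\gamma_n\delta_{n'}\in D_{q,l}\cap T$, although its image $a^nb^{n'}$ is not in
$L$.
\end{proof}

\section{Conclusion}

The non-erasing CST with a grammar-independent alphabet follows from one cut in
a derivation tree and one finite automaton. In the bound $2\sigma^4$, a factor
$\sigma^2$ pays for the two letters that a pair of brackets stands for, and
Prop.~\ref{pr:lower} shows that this factor is essentially unavoidable. Another
factor $\sigma^2$ pays for the two short words $u,v$ that index a language of
$\F$, and the factor $2$ absorbs the grammar. For linear grammars in DGNF,
$2\sigma^2$ pairs are known to suffice~\cite{CSP}. We leave open whether
$O(\sigma^2)$ pairs suffice for all CF languages.

\begin{thebibliography}{99}

\bibitem{BB} J.~Berstel, L.~Boasson, Towards an algebraic theory of
context-free languages, Fundamenta Informaticae 25 (1996) 217--239.

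\bibitem{CS} N.~Chomsky, M.~P.~Sch\"utzenberger, The algebraic theory of
context-free languages, in: Computer Programming and Formal Systems,
North-Holland, 1963, pp.~118--161.

\bibitem{CSP12} S.~Crespi Reghizzi, P.~San Pietro, From regular to strictly
locally testable languages, International Journal of Foundations of Computer
Science 23 (2012).

\bibitem{CSP16} S.~Crespi Reghizzi, P.~San Pietro, The missing case in
Chomsky-Sch\"utzenberger theorem, in: Language and Automata Theory and
Applications (LATA 2016), Springer, 2016.

\bibitem{CSP} S.~Crespi Reghizzi, P.~San Pietro, Non-erasing
Chomsky-Sch\"utzenberger theorem with grammar-independent alphabet,
arXiv:1805.04003, 2018.

\bibitem{Har} M.~A.~Harrison, Introduction to Formal Language Theory,
Addison-Wesley, 1978.

\bibitem{Med} Y.~T.~Medvedev, On the class of events representable in a finite
automaton, in: Sequential Machines: Selected Papers, Addison-Wesley, 1964.

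\bibitem{Okh} A.~Okhotin, Non-erasing variants of the Chomsky--Sch\"utzenberger
theorem, in: Developments in Language Theory (DLT 2012), Springer, 2012,
pp.~121--129.

\bibitem{Ros} D.~J.~Rosenkrantz, Matrix equations and normal forms for
context-free grammars, Journal of the ACM 14 (1967) 501--507.

\bibitem{Sta} R.~J.~Stanley, Finite state representations of context-free
languages, M.I.T. Research Laboratory of Electronics, Quarterly Progress Report
76, 1965.

\bibitem{Wec} W.~Wechler, Characterization of rational and algebraic power
series, RAIRO Informatique Th\'eorique 17 (1983) 3--11.

\bibitem{Yos} R.~Yoshinaka, An elementary proof of a generalization of double
Greibach normal form, Information Processing Letters 109 (2009) 490--492.

\end{thebibliography}

\end{document}
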